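\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Which Balitsky--Kovchegov Kernels Preserve Fourier Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gluon distribution of a hadron at high energy is a Fourier transform of the dipole scattering amplitude, so the amplitude has to be positive definite. It has been unclear whether the Balitsky--Kovchegov equation respects this constraint once the coupling is allowed to run. We determine exactly the evolution kernels for which it does. For general targets, positivity is preserved if and only if the kernel is of negative type in the two ends of the dipole. The reason is that the nonlinearity is, up to sign, the remainder of one step of Cholesky elimination. It follows that the daughter-dipole prescription preserves positivity, that no prescription whose coupling vanishes with the parent dipole does, and that at weak coupling no resummation of the next-to-leading terms of Balitsky or of Kovchegov and Weigert does. For homogeneous targets, the nonlinear equation preserves positivity if and only if the emission kernel of its linearization is nonnegative in momentum space. The parent-dipole, smallest-dipole and Balitsky prescriptions fail there too, already for radial Gaussian data and also with smooth infrared freezing.
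\end{abstract}

{\bf AMS:} 42A82, 45K05, 81V05

\section{Introduction}

At high energy, a quark--antiquark pair with transverse positions $x,y\in\R^2$ scatters off a hadron with an amplitude $S(x,y)$, which is the averaged normalized trace of $V(x)V(y)^*$ for a random field $V$ of unitary matrices. Hence $S$ is a positive definite kernel with unit diagonal. (Throughout, positive definiteness is meant in the non-strict sense.) For a homogeneous target, $S$ is then the Fourier transform of a probability measure $\mu$, and $|k|^2\mu({\rm d}k)$ is proportional to the dipole gluon distribution, see, e.g., \cite{DMXY}. This property is known as Fourier positivity.

The dependence of $S$ on the rapidity $t$ is described by the Balitsky--Kovchegov (BK) equation \cite{Bal96,Kov99}
\begin{equation}\label{eq:BK}
\partial_t S(x,y)=B(S)(x,y):=\int_{\R^2}K(x,y,z)\bigl[S(x,z)S(z,y)-S(x,y)\bigr]\dd z .
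\end{equation}
We write $r=|x-y|$, $r_1=|x-z|$, $r_2=|y-z|$, $u_1=(x-z)/r_1^2$ and $u_2=(y-z)/r_2^2$. At fixed coupling, $K$ is a positive multiple of
\[
K_0=\frac{r^2}{r_1^2r_2^2}=|u_1-u_2|^2 .
\]
In that case positivity is expected on physical grounds, since \eqref{eq:BK} is the formal large-$N_c$ limit of the JIMWLK equation, a diffusion of the field $V$ \cite{Wei02,BIW}.

In applications the coupling is a function $\alpha$ of a distance, and tends to zero at short distances. We absorb the colour factor in $\alpha$ and put $\alpha_i=\alpha(r_i)$. The parent-dipole, smallest-dipole, Balitsky \cite{Bal07} and daughter-dipole prescriptions are
\begin{equation}\label{eq:presc}
\begin{aligned}
K^{\rm P}&=\alpha(r)K_0, &\qquad K^{\rm S}&=\alpha(\min\{r,r_1,r_2\})K_0,\\
K^{\rm B}&=\frac{\alpha(r)}{\alpha_1\alpha_2}\,|\alpha_1u_1-\alpha_2u_2|^2, &
K^{\rm D}&=|\sqrt{\alpha_1}\,u_1-\sqrt{\alpha_2}\,u_2|^2 .
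\end{aligned}
\end{equation}
Another prescription is due to Kovchegov and Weigert \cite{KW}; see \cite{LM,ABLS} for comparisons.

In \cite{GP}, Giraud and Peschanski showed that several standard models of the amplitude violate Fourier positivity. They traced the violation to short distances, and raised the problem of reconciling positivity with a running coupling. In \cite{DIST}, Duclou\'e, Iancu, Soyez and Triantafyllopoulos met the same difficulty in fits to HERA data. They asked whether it only reflects the available initial conditions, or a deeper problem of the dipole picture with running coupling. For the linear equation at fixed coupling, Prygarin, Madjuogang Sandeu and Shekh Yusuf \cite{PMS} recently described the leading-order evolution as a L\'evy process, and found that this interpretation is lost at fixed next-to-leading order.

On the JIMWLK side, the evolution is specified by a real symmetric kernel $\mathcal K$, which determines $K$ through
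\begin{equation}\label{eq:JIMWLK}
K(x,y,z)=\mathcal K(x,x,z)+\mathcal K(y,y,z)-2\mathcal K(x,y,z).
\end{equation}
The work closest to ours is that of Altinoluk, Beuf, Lublinsky and Skokov \cite{ABLS}. They observed that $\mathcal K(\cdot,\cdot,z)$ is positive definite for the daughter-dipole prescription, but not for the Balitsky and Kovchegov--Weigert prescriptions, nor for the variants that they tried. Since many of the corresponding BK equations showed no apparent problem, they left the consequences open. They suggested that the defect might be hidden in the higher correlators which the BK equation neglects.

Our aim is to decide when \eqref{eq:BK} preserves positivity. For kernels with $|K|\le C K_0$, we prove that it does so for all data exactly when
\begin{equation}\label{eq:neg}
\sum_{i,j}v_iv_jK(x_i,x_j,z)\le0\qquad\text{whenever } x_i\ne z,\quad v_i\in\R,\quad \sum_i v_i=0 .
\end{equation}
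This holds exactly when $K$ comes from some positive definite $\mathcal K$. Thus the absence of such a $\mathcal K$ is already visible in the dipole amplitude. In particular, $K^{\rm D}$ gives an evolution that is both asymptotically free and Fourier positive, while $K^{\rm P}$, $K^{\rm S}$ and $K^{\rm B}$ destroy positivity even if the initial condition has it. The criterion also excludes, at weak coupling, every resummation of the Balitsky and Kovchegov--Weigert terms.

Most computations use homogeneous targets, for which $S$ depends only on $x-y$. We obtain a necessary and sufficient condition for this class as well, by writing \eqref{eq:BK} as a collision equation for $\mu$. The kernels $K^{\rm P}$, $K^{\rm S}$ and $K^{\rm B}$ still fail. For $K^{\rm P}$ and $K^{\rm B}$ with a sharply frozen coupling, we find a further obstruction which is present at every saturation scale.

Section \ref{sec2} contains the Cholesky step and a positivity theorem for bounded kernels. Section \ref{sec3} proves the criterion \eqref{eq:neg} and applies it to the prescriptions. Section \ref{sec4} treats homogeneous targets. The last section states the scope of the results.

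\section{A Cholesky step for correlation kernels}\label{sec2}

A \emph{correlation kernel} is a complex positive definite kernel with $S(x,x)=1$. Equivalently, $S(x,y)=\langle f_x,f_y\rangle$ for unit vectors $f_x$ in a Hilbert space. We always write $N=1-S$. Note that
\begin{equation}\label{eq:holder}
|S(x,y)-S(x',y)|\le\|f_x-f_{x'}\|\le\sqrt{2|N(x,x')|}.
\end{equation}
The following lemma combines two classical facts, on Schur complements and on Schur products.

\begin{lemma}[One Cholesky step]\label{lem:chol}
Let $S$ and $G$ be correlation kernels on $\R^2$, let $z\in\R^2$, and put $R_z(x,y)=S(x,y)-S(x,z)S(z,y)$. Then
\begin{equation}\label{eq:CS}
|R_z(x,y)|\le2\,|N(x,z)|^{1/2}|N(z,y)|^{1/2},
\end{equation}
and $S(x,z)S(z,y)+G(x,y)R_z(x,y)$ is a correlation kernel.
\end{lemma}

\begin{proof}
The kernel $R_z$ is the Gram kernel of the projections of the vectors $f_x$ onto $f_z^\perp$. Hence it is positive definite. Since $R_z(x,x)=1-|S(x,z)|^2\le2|N(x,z)|$, the Cauchy--Schwarz inequality gives \eqref{eq:CS}. The product $GR_z$ is positive definite by Schur's theorem, and so is the rank-one kernel $S(x,z)S(z,y)$. The diagonal of their sum is $|S(x,z)|^2+R_z(x,x)=1$.
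\end{proof}

An equation of type \eqref{eq:BK} with kernel proportional to $1-G$ performs this step repeatedly at random pivots $z$.

\begin{theorem}\label{thm:bounded}
Let $D$ be a disc and $n>0$. Let $G_z(x,y)$ be a Borel function of $(x,y,z)$ which is a correlation kernel for each $z$. For every Borel correlation kernel $S_0$, the equation
\begin{equation}\label{eq:bounded}
\partial_tS(x,y)=n\int_D\bigl(1-G_z(x,y)\bigr)\bigl[S(x,z)S(z,y)-S(x,y)\bigr]\dd z
\end{equation}
has a solution for all $t\ge0$ which starts from $S_0$ and consists of correlation kernels.
\end{theorem}

\begin{proof}
The set $\mathcal C$ of Borel correlation kernels is convex, and it is complete in the supremum norm. Define
\[
\Phi(S)(x,y)=\frac1{|D|}\int_D\bigl[S(x,z)S(z,y)+G_z(x,y)R_z(x,y)\bigr]\dd z .
\]
By Lemma \ref{lem:chol}, $\Phi$ maps $\mathcal C$ into itself. It is Lipschitz with constant at most $5$. With $\lambda=n|D|$, equation \eqref{eq:bounded} reads $\partial_tS=\lambda(\Phi(S)-S)$, that is,
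\[
S_t=e^{-\lambda t}S_0+\int_0^t\lambda e^{-\lambda(t-s)}\Phi(S_s)\dd s .
\]
The right-hand side is an average of elements of $\mathcal C$. It therefore defines a contraction of $C([0,\tau];\mathcal C)$ when $5\lambda\tau<1$. Since $\tau$ does not depend on $S_0$, the solution extends to all times.
\end{proof}

\begin{remark}\label{rmk:sch}
A real symmetric kernel $k$ with zero diagonal is of \emph{negative type} if $\sum v_iv_jk(x_i,x_j)\le0$ whenever $\sum v_i=0$. We will use two results of Schoenberg \cite{Sch}, see also \cite[Chapter 3]{BCR}. If $k$ is of negative type, then $e^{-sk}$ is a correlation kernel for every $s>0$, and $k(x,x_0)+k(x_0,y)-k(x,y)$ is positive definite for every $x_0$.
\end{remark}

\section{Positivity-preserving kernels}\label{sec3}

We call $K$ \emph{admissible} if it is real, symmetric in $x$ and $y$, continuous where $z\notin\{x,y\}$, and satisfies $|K|\le C_0K_0$. Put $\rho_-=\min\{r_1,r_2\}$ and $\rho_+=\max\{r_1,r_2\}$, so that $r\le2\rho_+$. For $0<\theta\le\beta<2$ we have
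\begin{equation}\label{eq:scale}
\int_{\R^2}K_0\,\rho_-^{\theta}\rho_+^{\beta-\theta}\dd z=C_{\theta,\beta}\,r^\beta .
\end{equation}
Indeed, the integrand is of order $\rho_-^{\theta-2}$ near $x$ and $y$ and of order $|z|^{\beta-4}$ at infinity, and the measure $K_0\dd z$ is invariant under similarities.

An \emph{amplitude} is a uniformly H\"older continuous function $S:\R^2\times\R^2\to\mathbb C$ with $|S|\le1$ and $S(x,x)=1$. Any exponent $\gamma\in(0,1]$ is allowed, and it can always be decreased. The bracket in \eqref{eq:BK} is then $O(\rho_-^\gamma)$, so that $B(S)$ is well defined by \eqref{eq:scale}. A \emph{solution} on $[0,T]$ is a family of amplitudes $S_t$, continuous in $(t,x,y)$ and with a common H\"older exponent and constant, which satisfies \eqref{eq:BK} pointwise. An amplitude or a solution is \emph{positive} if it consists of correlation kernels. We say that $K$ \emph{preserves positivity} if every positive amplitude is the initial value of a positive solution on some interval $[0,T]$, $T>0$.

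We need two lemmas. The first does not use the continuity of $K$.

\begin{lemma}\label{lem:est}
Let $S$ be a positive solution on $[0,T]$ with $|N_0|\le Mr^\beta$, where $0<\beta<2$. Then
\begin{equation}\label{eq:est}
|N_t|+|B(S_t)|\le CMr^\beta,\qquad |S_t-S_0-tB(S_0)|\le CM\,t^{3/2}r^\beta ,
\end{equation}
where $C$ depends only on $C_0$, $\beta$ and an upper bound for $T$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a H\"older exponent of the solution, and put $w(s)=Ms^\beta+\delta s^\gamma$ with $\delta>0$. The function $U(t)=\sup_{x\ne y}|N_t|/w(r)$ is bounded, and $U(0)\le1$. Using $\sqrt{w(s)}\le\sqrt M s^{\beta/2}+\sqrt\delta\, s^{\gamma/2}$ and \eqref{eq:scale}, we find
\[
\int K_0\sqrt{w(r_1)w(r_2)}\dd z\le c\,w(r),
\]
where $c$ depends only on $\beta$ and $\gamma$. By \eqref{eq:CS}, $|B(S_t)|\le2C_0c\,U(t)w(r)$. Gronwall's inequality gives $U(t)\le e^{2C_0ct}$. Letting $\delta\to0$, we see that $|N_t|/r^\beta$ is bounded. We may therefore repeat the argument with $\delta=0$, and then $c$ depends only on $\beta$. This proves the first estimate, and hence $|S_t-S_0|\le CMtr^\beta$.

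Let $E_t$ be the difference between the brackets in \eqref{eq:BK} at times $t$ and $0$. By \eqref{eq:CS}, $|E_t|\le CM(\rho_-\rho_+)^{\beta/2}$. By the bound on $S_t-S_0$, also $|E_t|\le CMt\rho_+^\beta$. The geometric mean of these bounds is $CMt^{1/2}\rho_-^{\beta/4}\rho_+^{3\beta/4}$. Thus \eqref{eq:scale} gives $|B(S_t)-B(S_0)|\le CMt^{1/2}r^\beta$, and we integrate in time.
\end{proof}

\begin{lemma}\label{lem:uniq}
If $K\ge0$ is admissible, then two solutions with the same initial value coincide, whether or not they are positive.
\end{lemma}

\begin{proof}
Let $H$ be their difference and $\gamma$ a common H\"older exponent. For $0<\varepsilon<1/2$, put $K_\varepsilon=K\mathbf 1_{\{\rho_->\varepsilon r\}}$ and $\Omega(x,y)=\int K_\varepsilon\dd z$. By scaling, $\Omega$ is bounded by a constant $\Omega_\varepsilon$, and the region $\rho_-\le\varepsilon r$ contributes at most $C_1\varepsilon^\gamma r^\gamma$ to $|\partial_tH|$. Hence
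\[
|\partial_tH+\Omega H|\le\int K_\varepsilon\bigl(|H(x,z)|+|H(z,y)|\bigr)\dd z+C_1\varepsilon^\gamma r^\gamma .
\]
Since $r_1^\gamma+r_2^\gamma\le r^\gamma+2\rho_-^\gamma$, we have $\int K_\varepsilon(r_1^\gamma+r_2^\gamma)\dd z\le(\Omega+c)r^\gamma$, with $c$ independent of $\varepsilon$. Put $\lambda=c+1$ and $U=\sup_{t,\,x\neq y} e^{-\lambda t}|H_t|/r^\gamma$, which is finite. Integration from $H_0=0$ yields
\[
e^{-\lambda t}\frac{|H_t|}{r^\gamma}\le\frac{(\Omega+c)U+C_1\varepsilon^\gamma}{\Omega+\lambda}=U-\frac{U-C_1\varepsilon^\gamma}{\Omega+\lambda}.
\]
As $\Omega\le\Omega_\varepsilon$, this contradicts the definition of $U$ unless $U\le C_1\varepsilon^\gamma$. Let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:main}
For an admissible kernel $K$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $K$ preserves positivity;
\item[\rm(ii)] $K(\cdot,\cdot,z)$ is of negative type on $\R^2\setminus\{z\}$ for every $z$, i.e., \eqref{eq:neg} holds;
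\item[\rm(iii)] $K$ has the form \eqref{eq:JIMWLK} with $\mathcal K(\cdot,\cdot,z)$ positive definite for every $z$.
\end{itemize}
In this case, every positive amplitude generates a unique solution, which exists and is positive for all $t\ge0$.
\end{theorem}

\begin{proof}
{\it Equivalence of {\rm(ii)} and {\rm(iii)}.} Under (iii), the sum in \eqref{eq:neg} equals $-2\sum v_iv_j\mathcal K(x_i,x_j,z)\le0$. Under (ii), put $x_0=z+(1,0)$ and
\[
\mathcal K(x,y,z)=\tfrac12\bigl[K(x,x_0,z)+K(x_0,y,z)-K(x,y,z)\bigr],
\]
and apply Remark \ref{rmk:sch}.

{\it Sufficiency.} Assume (ii), and let $S_0$ be a positive amplitude with H\"older exponent $\gamma\le1/2$. Taking two points in \eqref{eq:neg} gives $K\ge0$, so uniqueness follows from Lemma \ref{lem:uniq}. By Remark \ref{rmk:sch}, $G_z=\exp(-K(\cdot,\cdot,z)/n)$ is a correlation kernel on $\R^2\setminus\{z\}$. Extend it by $G_z(z,z)=1$ and by zero elsewhere. Theorem \ref{thm:bounded} gives correlation kernels $S^n_t$ which solve \eqref{eq:BK} with the kernel
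\[
K_n=n(1-G_z)\mathbf 1_{\{|z|\le n\}} .
\]
For $z\notin\{x,y\}$ we have $0\le K_n\le\min\{n,K\}$ and $K_n\to K$. Moreover,
\[
|S^n_t-S_0|\le2t\,n^{1/4}\int K^{3/4}\dd z\le C_nt\,r^{1/2}.
\]
By \eqref{eq:holder}, $S^n$ is therefore a positive solution in the above sense.

Now apply Lemma \ref{lem:est} with $\beta=\gamma$. On bounded time intervals it gives $|N^n_t|+|\partial_tS^n_t|\le Cr^\gamma$, uniformly in $n$. By \eqref{eq:holder}, the $S^n_t$ are H\"older continuous with exponent $\gamma/2$ and a common constant. A subsequence thus converges locally uniformly to a family of correlation kernels. The integrands in \eqref{eq:BK} are bounded by $CK_0\rho_-^{\gamma/2}$, so the limit is a solution by dominated convergence.

{\it Necessity.} Suppose that \eqref{eq:neg} fails for some $x_i$, $v_i$ and $z_0$. By continuity, the function $h(z)=\sum v_iv_jK(x_i,x_j,z)$ is positive on a disc $D$ around $z_0$ which contains none of the $x_i$. Take a nonzero real $\varphi\in C_c^\infty(D)$ and the positive amplitude
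\begin{equation}\label{eq:datum}
S_0(x,y)=\exp\bigl(-(\varphi(x)-\varphi(y))^2\bigr).
\end{equation}
Then $S_0(x_i,x_j)=1$ and $S_0(x_i,z)=e^{-\varphi(z)^2}$. By Lemma \ref{lem:est}, a positive solution would satisfy
\[
\sum_{i,j}v_iv_jS_t(x_i,x_j)=-t\int_Dh(z)\bigl(1-e^{-2\varphi(z)^2}\bigr)\dd z+O(t^{3/2}).
\]
This is negative for small $t>0$, which is a contradiction.
\end{proof}

\begin{remark}
The datum \eqref{eq:datum} is a true $SU(N_c)$ correlator for every $N_c\ge2$. It arises from $V(x)={\rm diag}(e^{i\eta_j\varphi(x)})$, where the $\eta_j$ are centred Gaussian variables of variance $2$ with zero sum.
\end{remark}

We now turn to the prescriptions \eqref{eq:presc}. By a \emph{running coupling} we mean a bounded nondecreasing function $\alpha:(0,\infty)\to(0,\infty)$ with $\alpha(0+)=0$, such that $1/\alpha(s)$ is a Lipschitz function of $\log s$ whose derivative tends to zero as $s\to\infty$. This includes the one-loop coupling with the usual smooth or sharp infrared freezing. For $r_1\le r_2$ we have
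\[
0\le\frac{\alpha_2}{\alpha_1}-1=\alpha_2\Bigl(\frac1{\alpha_1}-\frac1{\alpha_2}\Bigr)\le L\log\frac{r_2}{r_1}\le L\frac r{r_1},
\]
where $L=L(r_1)$ is bounded and tends to zero as $r_1\to\infty$. Hence, for $\sigma\in\{1/2,1\}$,
\[
\bigl|(\alpha_1^\sigma u_1-\alpha_2^\sigma u_2)-\alpha_1^\sigma(u_1-u_2)\bigr|\le L\,\alpha_1^\sigma K_0^{1/2}.
\]
It follows that all four kernels \eqref{eq:presc} are admissible, and that
\begin{equation}\label{eq:small}
0\le K\le C\alpha(r)K_0,\qquad\lim_{|z|\to\infty}K/K_0=\alpha(r)\qquad\text{for }K=K^{\rm P},K^{\rm S},K^{\rm B}.
\end{equation}

\begin{corollary}\label{cor:presc}
\begin{itemize}
\item[\rm(i)] The kernels $K_0$ and $K^{\rm D}$ preserve positivity.
\item[\rm(ii)] Let $K\not\equiv0$ be admissible, with $K(x,y,z)=o(r^2)$ as $y\to x$ for all $x\ne z$. Then $K$ does not preserve positivity. This applies to $K^{\rm P}$, $K^{\rm S}$ and $K^{\rm B}$.
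\end{itemize}
\end{corollary}

\begin{proof}
The kernels in (i) have the form \eqref{eq:JIMWLK} with $\mathcal K=u_1\cdot u_2$ and $\mathcal K=\sqrt{\alpha_1\alpha_2}\,u_1\cdot u_2$. If the kernel in (ii) preserved positivity, then $\sqrt{K(\cdot,\cdot,z)}$ would satisfy the triangle inequality, by Theorem \ref{thm:main}(iii). The function $y\mapsto\sqrt{K(x_0,y,z)}$ would then have zero derivative on the connected set $\R^2\setminus\{z\}$. It vanishes at $y=x_0$, so $K\equiv0$. The last assertion follows from \eqref{eq:small}.
\end{proof}

Perturbation theory fixes only the first correction to the kernel, and one might hope to restore positivity by a different choice of the higher orders. Write $\alpha(s)=g+bg^2\log s^2+\cdots$ with $b>0$. Up to a multiple of $K_0$, the coefficient of $bg^2$ in the schemes of Balitsky \cite{Bal07} and of Kovchegov and Weigert \cite{KW} is
\begin{align*}
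K_1^{\rm B}&=K_0\log r^2+\Bigl(\frac1{r_1^2}-\frac1{r_2^2}\Bigr)\log\frac{r_1^2}{r_2^2},\\
K_1^{\rm KW}&=\frac{\log r_1^2}{r_1^2}+\frac{\log r_2^2}{r_2^2}-2\,u_1\cdot u_2\Bigl(\log(r_1r_2)+\frac{r_1^2+r_2^2-2/(u_1\cdot u_2)}{r_1^2-r_2^2}\log\frac{r_1}{r_2}\Bigr).
\end{align*}

\begin{corollary}\label{cor:NLO}
Let $K^{(g)}$ be admissible kernels such that, pointwise as $g\to0$,
\[
K^{(g)}=(g+cg^2)K_0+bg^2K_1+o(g^2),
\]
where $b>0$, $c\in\R$, and $K_1$ is $K_1^{\rm B}$ or $K_1^{\rm KW}$. Then $K^{(g)}$ does not preserve positivity for any sufficiently small $g>0$.
\end{corollary}

\begin{proof}
Take $z=0$, the points $x_1=(1,0)$, $x_2=(2,0)$, $x_3=(4,0)$, and $v=(1,-3,2)$. The sum in \eqref{eq:neg} is $\Sigma=-6K_{12}-12K_{23}+4K_{13}$, where $K_{ij}=K(x_i,x_j,0)$. Direct evaluation gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & K_{12} & K_{23} & K_{13} & \Sigma\\ \hline
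K_0 & \frac14 & \frac1{16} & \frac9{16} & 0\\
K_1^{\rm B} & -\frac32\log2 & -\frac14\log2 & \frac98\log3-\frac{15}4\log2 & \frac92\log3-3\log2\\
K_1^{\rm KW} & -\frac56\log2 & -\frac1{12}\log2 & -\frac{27}{20}\log2 & \frac35\log2
\end{array}
\]
The last two values of $\Sigma$ are positive. Hence $K^{(g)}$ violates \eqref{eq:neg} for small $g$.
\end{proof}

\section{Homogeneous targets}\label{sec4}

In this section $K$ is admissible and translation invariant. An amplitude is \emph{homogeneous} if it depends only on $\xi=x-y$. Put $e_p(\xi)=e^{ip\cdot\xi}$. By Bochner's theorem, a positive homogeneous amplitude has the form $S=\int e_p\,\mu({\rm d}p)$ with $\mu$ a probability measure. If $|N|\le Mr^\beta$, the usual tail bound for characteristic functions gives
\begin{equation}\label{eq:tail}
\mu\{|p|>s\}\le CMs^{-\beta}.
\end{equation}

For $K_0$ and $K^{\rm D}$, Theorem \ref{thm:main} already yields both forms of positivity required in \cite{GP}. Indeed, by uniqueness, positive radial data generate positive radial solutions. Thus $|k|^2\mu_t({\rm d}k)\ge0$. The second gluon distribution in \cite{GP} is
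\[
\int_0^\infty J_0(kr)N_t(r)\frac{{\rm d}r}r=\int\log_+\frac{|p|}k\,\mu_t({\rm d}p)\ge0 ,
\]
by Fubini's theorem and the classical formula $\int_0^\infty J_0(kr)(1-J_0(|p|r))\,{\rm d}r/r=\log_+(|p|/k)$.

However, the datum \eqref{eq:datum} is not homogeneous, so the exact condition for this class has to be found separately. Linearizing $B$ at $S\equiv1$ in the direction $e_p-1$ gives
\[
\ell_p(x-y)=-\int K(x,y,z)\bigl(1-e_p(x-z)\bigr)\bigl(1-e_p(z-y)\bigr)\dd z .
\]
We have $|1-e_p(\xi)|\le2(|p||\xi|)^{\theta/2}$ for $0<\theta<2$. Hence \eqref{eq:scale} and the symmetry of $K$ imply
\begin{equation}\label{eq:ell}
|\ell_p(\xi)|\le C_\theta(|p||\xi|)^\theta\quad(0<\theta<2),\qquad \ell_p(\xi)=e_p(\xi)\,\ell_p(-\xi).
\end{equation}
The substitution $z=y+\xi\zeta$, in complex notation, and dominated convergence show that $\ell_p(\xi)$ is continuous in $(p,\xi)$. Let $W_p$ be the tempered distribution with $\ell_p=\int e_k\,W_p({\rm d}k)$. Away from $\{0,p\}$, it is the real emission kernel of the linearized equation. Consider the condition
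\begin{equation}\label{eq:W}
\text{for every $p\ne0$, the restriction $\nu_p$ of $W_p$ to $\R^2\setminus\{0,p\}$ is a nonnegative measure.}
\end{equation}
We put $\nu_0=0$ and $d_p(k)=\min\{|k|,|p-k|\}$.

\begin{lemma}\label{lem:LK}
Assume \eqref{eq:W}. For $0<\gamma<1$ and $0<\varepsilon<1$,
\begin{equation}\label{eq:mom}
\nu_p\{d_p>\varepsilon|p|\}\le\frac C\varepsilon,\qquad
\int d_p^\gamma\dd\nu_p\le C|p|^\gamma,\qquad
\int_{d_p\le\varepsilon|p|}d_p^\gamma\dd\nu_p\le C\varepsilon^{\gamma/2}|p|^\gamma ,
\end{equation}
with $C$ independent of $p$ and $\varepsilon$. Moreover,
\begin{equation}\label{eq:LK}
\ell_p=\frac12\int\bigl(e_k+e_{p-k}-1-e_p\bigr)\,\nu_p({\rm d}k).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth, equal to $1$ for $|k|\le1/4$ and to $0$ for $|k|\ge1/2$. The Fourier transform of $\chi((\cdot-k_0)/s)$ has modulus $s^2|\widehat\chi(s\xi)|$. By \eqref{eq:ell}, the pairing of this bump with $W_p$ is at most $C_\theta(|p|/s)^\theta$. The set $\{s<d_p\le2s\}$ is covered by a bounded number of discs of radius $s/4$ centred in it, and the corresponding bumps vanish near $0$ and $p$. Summing over dyadic scales, we obtain
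\[
\nu_p\{d_p>s\}\le C_\theta(|p|/s)^\theta,\qquad s>0,\quad 0<\theta<2 .
\]
The choices $\theta=1$ and $\theta=\gamma/2$ give \eqref{eq:mom}.

The integrand in \eqref{eq:LK} equals $-(1-e_k)(1-e_{p-k})$, so it is bounded by $4(d_p(k)|\xi|)^\gamma$. The difference $f$ of the two sides of \eqref{eq:LK} is therefore continuous and $O(|\xi|^\gamma)$. By \eqref{eq:ell}, $\nu_p$ is invariant under $k\mapsto p-k$. Hence the spectrum of $f$ lies in $\{0,p\}$, and sublinear growth forces $f=c_0+c_1e_p$. The identity $f(\xi)=e_p(\xi)f(-\xi)$ gives $c_0=c_1$. Since $f(0)=0$, we conclude that $f=0$.
\end{proof}

\begin{theorem}\label{thm:hom}
Every positive homogeneous amplitude is the initial value of a positive homogeneous solution on some interval if and only if \eqref{eq:W} holds. In that case, such a solution exists for all $t\ge0$.
\end{theorem}

\begin{proof}
{\it Necessity.} For $S_0=(1+e_p)/2$ we have $B(S_0)=\ell_p/4$. Let $0\le\varphi\in C_c^\infty(\R^2\setminus\{0,p\})$. By Lemma \ref{lem:est},
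\[
0\le\int\varphi\dd\mu_t=\frac t4\langle W_p,\varphi\rangle+O(t^{3/2}).
\]
Thus $\langle W_p,\varphi\rangle\ge0$, which is \eqref{eq:W}.

{\it Sufficiency.} By \eqref{eq:tail}, $\mu_0$ has a finite moment of some order $\gamma\in(0,1)$. For any probability measure $\mu$ with such a moment, the bracket in \eqref{eq:BK} equals
\[
-\frac12\iint(e_p-e_q)(x-z)\,(e_p-e_q)(z-y)\,\mu({\rm d}p)\mu({\rm d}q).
\]
Fubini's theorem gives $B(S)=\frac12\iint e_q\,\ell_{p-q}\,\mu({\rm d}p)\mu({\rm d}q)$. By \eqref{eq:LK}, the BK equation is thus the Fourier transform of the collision equation
\begin{equation}\label{eq:coll}
\partial_t\mu=\frac14\iiint\bigl(\delta_{q+k}+\delta_{p-k}-\delta_p-\delta_q\bigr)\,\nu_{p-q}({\rm d}k)\,\mu({\rm d}p)\mu({\rm d}q).
\end{equation}

Replace $\nu_p$ by its restriction to $\{d_p>\varepsilon|p|\}$. This measure has mass at most $\lambda=C/\varepsilon$, and it depends measurably on $p$ because $p\mapsto W_p$ is continuous. The truncated equation has Wild's form \cite{Wild}, namely $\partial_t\mu=\lambda(\Psi(\mu)-\mu)$, where $\Psi$ maps probability measures to probability measures and is Lipschitz in total variation. The fixed point argument of Theorem \ref{thm:bounded} gives probability measures $\mu^\varepsilon_t$ for all $t\ge0$.

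Put $f_R(k)=\min\{|k|^\gamma,R\}$. A collision changes $f_R(p)+f_R(q)$ by at most $2\min\{d_{p-q}(k)^\gamma,R\}$. By \eqref{eq:mom}, the integral of this quantity against the truncated measure is at most $C_\varepsilon f_R(p-q)\le C_\varepsilon(f_R(p)+f_R(q))$. Gronwall's inequality and the limit $R\to\infty$ show that $m(t)=\int|k|^\gamma\dd\mu^\varepsilon_t$ is locally bounded. We can now take $R=\infty$ and use only the second bound in \eqref{eq:mom}. This gives $m(t)\le e^{Ct}m(0)$, with $C$ independent of $\varepsilon$.

On bounded time intervals, the characteristic functions $S^\varepsilon_t$ are therefore uniformly H\"older continuous with exponent $\gamma$, and $|B(S^\varepsilon_t)|\le Cr^\gamma$. The third bound in \eqref{eq:mom} gives $|\partial_tS^\varepsilon_t-B(S^\varepsilon_t)|\le C\varepsilon^{\gamma/2}r^\gamma$. As in the proof of Theorem \ref{thm:main}, a subsequence converges to a positive homogeneous solution.
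\end{proof}

\begin{remark}
For $K=K_0$, the substitution $k=p\,\overline{(x-z)}/\overline{\xi}$ gives $\nu_p({\rm d}k)=2|p|^2|k|^{-2}|p-k|^{-2}\dd k$. This is the familiar leading-order emission kernel.
\end{remark}

The next result shows that the standard prescriptions fail even for the radial Gaussian amplitudes of Golec-Biernat and W\"usthoff \cite{GBW}. In particular, they violate \eqref{eq:W}.

\begin{theorem}\label{thm:gauss}
Write $A(x-y)=\lim_{|z|\to\infty}K/K_0$ when this limit exists. Suppose that $A(\xi)<A(2\xi)$ for some $\xi\ne0$. Then, for all sufficiently small $Q>0$, there is no positive solution on $[0,Q]$ with $S_0=e^{-Q^2r^2}$. This applies to $K^{\rm P}$, $K^{\rm S}$ and $K^{\rm B}$ with any running coupling.
\end{theorem}

\begin{proof}
Take $y=0$ and $x\in\{\xi,2\xi\}$, and fix a large $R$. By \eqref{eq:CS}, the bracket in $B(S_0)$ is bounded by $2\min\{Q^2r_1r_2,1\}$. Hence the regions $|z|\le R$ and $|z|\ge1/Q$ contribute $O_R(Q^2)$. In the remaining region, $K_0=|x|^2|z|^{-4}(1+O(|z|^{-1}))$, and the bracket is
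\[
e^{-Q^2(r_1^2+r_2^2)}-e^{-Q^2r^2}=-2Q^2|z|^2\bigl(1+O(|z|^{-1})+O(Q^2|z|^2)\bigr).
\]
The error terms again contribute $O(Q^2)$. Letting first $Q\to0$ and then $R\to\infty$, we obtain
\[
B(S_0)(x)=-4\pi|x|^2\bigl(A(x)+o(1)\bigr)\,Q^2\log(1/Q).
\]

Suppose that a positive solution exists on $[0,Q]$. Put $q(t)=\sum v_iv_jS_t(x_i,x_j)$ for the points $-\xi,0,\xi$ and the vector $v=(1,-2,1)$. Then
\[
q(0)=6-8e^{-Q^2|\xi|^2}+2e^{-4Q^2|\xi|^2}=O(Q^4).
\]
Since $|N_0|\le(Qr)^{7/4}$, Lemma \ref{lem:est} applies with $\beta=7/4$ and $M=Q^{7/4}$. The function $B(S_0)$ is even, so
\begin{align*}
q(Q)&=q(0)+Q\bigl[2B(S_0)(2\xi)-8B(S_0)(\xi)\bigr]+O(Q^{13/4})\\
&=-32\pi|\xi|^2\bigl(A(2\xi)-A(\xi)+o(1)\bigr)\,Q^3\log(1/Q).
\end{align*}
This is negative for small $Q$, which is a contradiction. For the three prescriptions, $A(\xi)=\alpha(|\xi|)$ by \eqref{eq:small}. As $\alpha>0$ and $\alpha(0+)=0$, we have $\alpha(s)<\alpha(2s)$ for some $s$.
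\end{proof}

Theorem \ref{thm:gauss} concerns small saturation scales $Q$. Some fits, e.g., \cite{AAMQS}, use a running coupling that is \emph{sharply frozen}: it is constant on $[r_f,\infty)$ and $C^1$ on $(0,r_f]$, with positive left derivative at $r_f$. In this case there is no restriction on the scale. The hypothesis on $N_0$ below holds for all data with $N_0=O(r^2\log(1/r))$ as $r\to0$.

\begin{theorem}\label{thm:frozen}
Let $K$ be $K^{\rm P}$ or $K^{\rm B}$ with a sharply frozen coupling. Let $S$ be a positive homogeneous solution on $[0,T]$ with $|N_0|\le Mr^\beta$, where $1<\beta<2$. Then $S_t(\xi)=S_0(\xi)$ for $|\xi|=r_f$ and all $t\le T$. Thus a solution that moves at all at the freezing size cannot remain positive.
\end{theorem}

\begin{proof}
Fix $0<\delta<\beta-1$. By Lemma \ref{lem:est} and \eqref{eq:tail}, the measures $\mu_t$ have bounded moments of order $1+\delta$. Hence $\nabla S_t$ is bounded and $\delta$-H\"older continuous, uniformly in $t$. Let $|\xi|=r_f$ and $\lambda\in[1/2,2]$. Rescaling $z$ in \eqref{eq:BK} gives
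\begin{equation}\label{eq:kink}
S_t(\lambda\xi)-S_0(\lambda\xi)=\alpha(\lambda r_f)\,I(\lambda),\qquad
I(\lambda)=\int_0^t\!\!\int\kappa(\lambda,z)F_s(\lambda,z)\dd z\dd s ,
\end{equation}
where
\[
F_s(\lambda,z)=S_s(\lambda(\xi-z))S_s(\lambda z)-S_s(\lambda\xi),\qquad
\kappa(\lambda,z)=\frac{\lambda^2K(\lambda\xi,0,\lambda z)}{\alpha(\lambda r_f)} .
\]
Below, $K_0$, $r_1$, $r_2$ and $\rho_-$ refer to the triple $(\xi,0,z)$. The bounds on $\nabla S_s$ imply $|F_s|+|\partial_\lambda F_s|\le C(\rho_-^\delta+\rho_-)$.

For $K^{\rm P}$ we have $\kappa=K_0$. For $K^{\rm B}$,
\[
\kappa=K_0+\frac{\omega-1}{r_1^2}+\frac{\omega^{-1}-1}{r_2^2},\qquad\omega=\frac{\alpha(\lambda r_1)}{\alpha(\lambda r_2)},
\]
and $0\le\kappa\le CK_0$ by \eqref{eq:small}. If $\rho_-\ge2r_f$, then $\omega=1$. If $\rho_-<2r_f$, then $\omega r_1^{-2}+\omega^{-1}r_2^{-2}\le C\rho_-^{-2}\le CK_0$. Since $\log\omega$ is Lipschitz in $\lambda$, uniformly in $z$, it follows that $\kappa$ is Lipschitz in $\lambda$ with constant $CK_0$. It is differentiable at $\lambda=1$ unless $r_1$ or $r_2$ equals $r_f$.

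By \eqref{eq:scale} and dominated convergence, $I$ is differentiable at $\lambda=1$. So is the left-hand side of \eqref{eq:kink}, whereas $\alpha(\lambda r_f)$ has different one-sided derivatives there. This forces $I(1)=0$.
\end{proof}

\section{Conclusion}

Fourier positivity is compatible with a running coupling, but it restricts the scale at which the coupling may be evaluated. For general targets the exact restriction is \eqref{eq:neg}, which says that the kernel admits a positive definite JIMWLK extension. For homogeneous targets it is the linear condition \eqref{eq:W}. The daughter-dipole prescription satisfies both. The parent-dipole, smallest-dipole and Balitsky prescriptions satisfy neither, so for them a positive initial condition is not enough.

These criteria concern all data of a class, and equations of the form \eqref{eq:BK}. They leave open whether a kernel which fails them can still keep particular solutions positive, for instance radial ones with a large saturation scale and a smoothly frozen coupling. The full next-to-leading-order equation, and resummations that are nonlocal in rapidity, are not covered.

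\end{document}
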